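\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[round]{natbib}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand\E{\mathbb E}
\newcommand\Prob{\mathbb P}
\newcommand\dd{\,\mathrm d}
\DeclareMathOperator\erf{erf}

\title{Limit laws of anticipated rejection:\\ a short proof by rejection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bacher and Sportiello on the threshold
sum process, which measures the time lost by an anticipated rejection
algorithm. We interpret the Laplace transform of this process as the
probability that two rejection samplers stop at the same trial. This
probability is a ratio of two tails, from which the Darling--Mandelbrot and
exponential limits are read directly. No moment expansion or integration by
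parts is needed.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A program runs for a random time, and is launched again and again until one of
its runs lasts for a time at least~$t$. How much time is lost in the failed
runs? This question governs the cost of \emph{anticipated rejection}
algorithms, which build a random object step by step and start afresh as soon
as it is seen to be invalid. The standard example is the Florentine algorithm
for Motzkin prefixes \citep{barcucci}, analysed in limit law by
\citet{louchard}.

\citet{bacher} answered the question when the duration of a run has a power
tail of any exponent $\alpha>0$. For $\alpha\ge1$, the rescaled lost time is
asymptotically exponential. For $\alpha<1$, the limit is the
\emph{Darling--Mandelbrot distribution} \citep{darling,lew}, whose
characteristic function is:
\begin{equation}\label{dm}
\phi_\alpha(s)=\frac1{D_\alpha(-is)},\qquad\text{where}\qquad
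D_\alpha(z)=1-\sum_{n=1}^\infty\frac{\alpha}{n-\alpha}\frac{(-z)^n}{n!}.
\end{equation}
Their proof expands a characteristic function in terms of all the truncated
moments of a run, estimates these moments, and passes to the limit in the
resulting series.

The same question has been studied in renewal theory, in terms of the longest
interval seen up to a given time. The limit law for $\alpha<1$ goes back in
that form to \citet{lamperti}. It was derived again by \citet{godreche}, who
also treat $\alpha>1$. Assuming a density, they compute a Laplace transform by
integrating over the lengths of the intervals, summing over their number, and
integrating by parts.

In this paper, we replace these computations by the basic principle of
rejection sampling: the first accepted sample is distributed as a sample
conditioned on being accepted. Applied with a randomly lowered threshold, this
principle gives the Laplace transform at once, in a form to which the tail
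hypothesis applies directly.

The device of reading a Laplace transform as the probability that an
exponential clock does not ring is classical, and belongs to van Dantzig's
\emph{method of collective marks} \citep[see][]{runnenburg}. It was used for
interrupted tasks by \citet{nantais}, and \citet{li} attach such clocks to
excursions to express transforms as ratios in Parisian ruin problems. Moreover,
our identity~\eqref{ratio}, once written as an integral, is equivalent to the
formula of \citet[Section~3.1]{godreche}. Our contribution is the short route to
the whole theorem that the probabilistic form of this identity provides.

Section~\ref{sec:TSP} contains the statement of the theorem and its complete
proof. Section~\ref{sec:applications} returns to the algorithms and adds a
short justification of the convergence of moments.

\section{The threshold sum process}
\label{sec:TSP}

Let $X,X_0,X_1,\dotsc$ be independent nonnegative random variables with the
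same law, of unbounded support. This law may have atoms; in particular, it may
be carried by the integers. Write $F(x)=\Prob(X\ge x)$. For $t>0$, the
\emph{threshold sum process} is:
\[Y_t=\sum_{i<I}X_i,\qquad\text{where}\qquad I=\min\{i\ge0: X_i\ge t\}.\]
Since $F(t)>0$, the index $I$ is almost surely finite.

\begin{theorem}[Bacher and Sportiello]\label{thm:main}
Suppose that $F(x)\sim c\,x^{-\alpha}$ as $x\to\infty$, with $c>0$ and
$\alpha>0$. Let $\mu=\E(X)$ and set:
\[\tau=\begin{cases}
t&\text{if $\alpha<1$;}\\
t\log t&\text{if $\alpha=1$;}\\
t^\alpha\mu/c&\text{if $\alpha>1$.}
\end{cases}\]
As $t\to\infty$, the variable $Y_t/\tau$ has a limit in distribution. This
limit is the Darling--Mandelbrot law of parameter~$\alpha$ if $\alpha<1$, and
the exponential law of mean~$1$ if $\alpha\ge1$.
\end{theorem}

Before the proof, let us explain where the regimes come from. Fix $z>0$, let
$T$ be an exponential variable of rate~$z$ independent of~$X$, and write
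$a\wedge b=\min(a,b)$. Everything follows from one identity, valid for all
$t,\tau>0$:
\begin{equation}\label{ratio}
\E\bigl(e^{-zY_t/\tau}\bigr)
=\Prob\bigl(X\ge t\bigm| X\ge t\wedge\tau T\bigr)
=\frac{F(t)}{\E\bigl(F(t\wedge\tau T)\bigr)}.
\end{equation}
If we take $\tau=t$ and replace $F(x)$ by $c\,x^{-\alpha}$, both $c$ and $t$
cancel, leaving the inverse of $\E\bigl((1\wedge T)^{-\alpha}\bigr)$. This
accounts for the universality of the limit. It also accounts for the change of
regime, since this expectation is finite exactly when $\alpha<1$.

The only limit theorem that we quote is the continuity theorem for Laplace
transforms \citep[Section~XIII.1, Theorem~2]{feller}: if the transforms of
nonnegative random variables converge at every $z>0$ to a function $L(z)$ with
$L(0^+)=1$, then the variables converge in distribution to a law of
transform~$L$.

\begin{proof}
\emph{The identity.}
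Let $T_0,T_1,\dotsc$ be independent copies of~$T$, independent of the $X_i$'s.
Run a second, more lenient sampler on the same trials, which stops at:
\[J=\min\{i\ge0: X_i\ge t\wedge\tau T_i\}\le I.\]
We evaluate $\Prob(J=I)$ in two ways. First, $J=I$ if and only if
$\tau T_i>X_i$ for all $i<I$. Given the $X_i$'s, this has probability
$\prod_{i<I}e^{-zX_i/\tau}=e^{-zY_t/\tau}$. Second, $J=I$ if and only if
$X_J\ge t$. By the principle of rejection,\footnote{If each trial falls in $B$
with probability $b>0$ and in $A\subseteq B$ with probability~$a$, the first
trial to fall in~$B$ is in~$A$ with probability $\sum_{j\ge0}(1-b)^ja=a/b$.}
$X_J$ is distributed as $X$ conditioned on $X\ge t\wedge\tau T$. This
proves~\eqref{ratio}.

\smallskip
\emph{The case $\alpha<1$.}
The function $h(x)=x^\alpha F(x)$ is bounded on $(0,\infty)$ and tends to~$c$.
Let $M=1\wedge T$. Since $M^{-\alpha}$ is integrable, \eqref{ratio} and
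dominated convergence give:
\[\E\bigl(e^{-zY_t/t}\bigr)=\frac{h(t)}{\E\bigl(M^{-\alpha}h(tM)\bigr)}
\longrightarrow\frac1{\E(M^{-\alpha})}.\]
To recognize the limit, we write:
\begin{equation}\label{identify}
\E(M^{-\alpha})=e^{-z}+z\int_0^1u^{-\alpha}e^{-zu}\dd u=D_\alpha(z),
\end{equation}
as the coefficient of $(-z)^n/n!$ in the middle expression is
$1-\frac n{n-\alpha}=-\frac\alpha{n-\alpha}$. Since $D_\alpha(0)=1$, the
variable $Y_t/t$ converges to a law whose transform~$L$ satisfies
$L(z)D_\alpha(z)=1$ for $z>0$. This relation extends to
$\operatorname{Re}z\ge0$ by analyticity and continuity, and at $z=-is$ it is the
definition~\eqref{dm}.

\smallskip
\emph{The case $\alpha\ge1$.}
The scale~$\tau$ satisfies:
\begin{equation}\label{scale}
\frac t\tau\to0\qquad\text{and}\qquad\int_0^tF(x)\dd x\sim\tau F(t).
\end{equation}
Indeed, both sides of the second relation are equivalent to $c\log t$ if
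$\alpha=1$, and both tend to $\mu\in(0,\infty)$ if $\alpha>1$. As $\tau T$ is
exponential of rate $z/\tau$, the inverse of~\eqref{ratio} is:
\[\frac{\E\bigl(F(t\wedge\tau T)\bigr)}{F(t)}
=e^{-zt/\tau}+\frac z{\tau F(t)}\int_0^te^{-zx/\tau}F(x)\dd x.\]
Both exponentials lie between $e^{-zt/\tau}$ and~$1$, so this tends to $1+z$
by~\eqref{scale}. Since $1/(1+z)$ is the transform of the exponential law of
mean~$1$, the proof is complete.
\end{proof}

Let us compare this argument with the earlier ones. The proof of \citet{bacher}
needs an equivalent of $\E(X^n\mathbf 1_{X<t})$ for every~$n$, a bound uniform
in~$n$ to exchange limit and summation, and a further estimate to discard the
terms $n\ge2$ when $\alpha\ge1$. These three steps have disappeared, together
with the expansion that called for them. The only power series left is in
\eqref{identify}, where it serves to match the definition of the limit law.
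Compared with the method of \citet{godreche}, the computation of the transform
and the integration by parts are replaced by the two descriptions of the event
$J=I$. No density is required, and the value $\alpha=1$ needs no separate
argument.

\section{Applications}
\label{sec:applications}

Nothing in this section is needed for Theorem~\ref{thm:main}. An anticipated
rejection algorithm stops its successful run at time~$t$, so its total cost is
$Y_t+t$. To deduce the mean and variance of this cost from the limit law, as
\citet[Section~4]{bacher} do, one needs the moments to converge. This does not
follow from convergence in distribution alone, so we supply the argument.

\begin{proposition}\label{prop:moments}
In the three cases of Theorem~\ref{thm:main}, every moment of $Y_t/\tau$ of
positive order tends to the corresponding moment of the limit law.
\end{proposition}

For $\alpha<1$, the expansion of \eqref{dm} to second order then confirms their
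estimates:
\[\E(Y_t+t)\sim\frac t{1-\alpha};\qquad\qquad
\mathbb V(Y_t+t)\sim\frac{\alpha\,t^2}{(1-\alpha)^2(2-\alpha)}.\]
The Florentine algorithm has $\alpha=1/2$, which gives $2t$ and $4t^2/3$. In
that case, \eqref{identify} reads $e^{-z}+\sqrt{\pi z}\erf(\sqrt z)$, the
inverse of the transform found by \citet{louchard}.

\begin{proof}
Let $m=F(t)^{-1}\int_0^tF(x)\dd x$. We have $m\ge t$ and
$\E(X\mathbf 1_{X<t})\le\E(X\wedge t)=mF(t)$. By convexity,
$(3/2)^u\le1+u/2$ for $0\le u\le1$, and therefore:
\[q:=\E\bigl((3/2)^{X/m}\mathbf 1_{X<t}\bigr)\le1-F(t)+\frac{F(t)}2.\]
Summing over the values of~$I$, we find:
\[\E\bigl((3/2)^{Y_t/m}\bigr)=\sum_{k\ge0}q^kF(t)\le2.\]
The ratio $m/\tau$ tends to $1/(1-\alpha)$ if $\alpha<1$, since then
$\int_0^tF(x)\dd x\sim c\,t^{1-\alpha}/(1-\alpha)$, and to~$1$ otherwise,
by~\eqref{scale}. Hence every positive power of $Y_t/\tau$ is uniformly
integrable for large~$t$, and the result follows from Theorem~\ref{thm:main}.
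\end{proof}

\end{document}
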